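# Flow–plate interaction without damping: attraction of all finite-energy solutions, subsonic stabilization, and unbounded motion at Mach one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chueshov, Lasiecka and Webster proved that a clamped von Karman plate in a potential flow of speed $U\ne1$ is attracted to a compact finite-dimensional set, provided the flow data have compact support. We remove the support assumption and include the flow in the attracting set. For $U<1$ we prove that every finite-energy solution converges to the set of equilibria **without any mechanical damping**. The convergence holds in the global energy norm, up to a free wave. For $U=1$ we construct solutions with unbounded plate energy, so the hypothesis $U\neq1$ is necessary.

## 1. Setting and results

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain. Fix $U\ge0$, $k\ge0$, $p_0\in L^2(\Omega)$, and $F_0\in H^{s}(\Omega)$ for some $s>3$. Points of $\mathbb R^3_+$ are $(x,z)$ with $x\in\mathbb R^2$ and $z>0$. Let $\gamma$ be the trace on $z=0$, and put $D=\partial_t+U\partial_1$. Plate displacements are extended by zero outside $\Omega$. The model is

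$$
\begin{aligned}
&u_{tt}+\Delta^2u+ku_t+f(u)=p_0+D\gamma\phi\ \text{ in }\Omega, && u=\partial_\nu u=0\ \text{ on }\partial\Omega,\\
&D^2\phi=\Delta\phi\ \text{ in }\mathbb R^3_+, && \partial_z\phi=Du\ \text{ on }z=0 .
\end{aligned}\tag{1}
$$

Here $f(u)=-[u,v(u)+F_0]$, where $[u,w]=\partial_1^2u\,\partial_2^2w+\partial_2^2u\,\partial_1^2w-2\partial_{12}u\,\partial_{12}w$, and $v(u)\in H_0^2(\Omega)$ solves $\Delta^2v=-[u,u]$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the pairing and norm of $L^2(\Omega)$, and $\|\cdot\|_s$ for the norm of $H^s(\Omega)$. The states of the plate and the flow are

$$
\begin{aligned}
\vec u&=(u,u_t)\in Y=H_0^2(\Omega)\times L^2(\Omega), & \|\vec u\|_Y^2&=\|\Delta u\|^2+\|u_t\|^2,\\
\vec\phi&=(\phi,D\phi)\in X=\dot H^1(\mathbb R^3_+)\times L^2(\mathbb R^3_+), & \|\vec\phi\|_X^2&=\|\nabla\phi\|_{L^2}^2+\|D\phi\|_{L^2}^2,
\end{aligned}
$$

with $\dot H^1=\{\phi\in L^6:\nabla\phi\in L^2\}$. Let $X_\rho$ be $H^1\times L^2$ on the half-ball of radius $\rho$.

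A *finite-energy solution* is a weak solution of (1) with $(\vec u,\vec\phi)\in C([0,\infty);Y\times X)$. A *free wave* is a solution of the second line of (1) with $u=0$. Free waves are given by a unitary group $W(t)$ on $X$: reflect evenly in $z$, solve the ordinary wave equation, and translate by $(Ut,0,0)$.

For $U<1$ and $w\in H_0^2$, the Lax–Milgram lemma gives a unique $\phi_w\in\dot H^1$ with $\Delta\phi_w=U^2\partial_1^2\phi_w$ and $\partial_z\phi_w=U\partial_1w$ on $z=0$. Put $\vec\phi_w=(\phi_w,U\partial_1\phi_w)$. It is linear in $w$, and $\|\vec\phi_w\|_X\le C\|w\|_1$. The equilibria of (1) are the pairs $(u_*,\phi_{u_*})$ with $u_*$ in

$$\mathcal N=\{w\in H_0^2:\ \Delta^2w+f(w)=p_0+U\partial_1\gamma\phi_w\}.$$

### Previous results

Well-posedness for $U\ne1$ was proved in [13, 6]. The long-time theory rests on a reduction to a delay equation, due to Boutet de Monvel and Chueshov [2]. Put $n_\theta=(-\cos\theta,\sin\theta)$, $d_\theta=(U,0)+n_\theta$, and

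$$
Q_sw(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\big((n_\theta\cdot\nabla)^2w\big)(x-sd_\theta)\,d\theta,\qquad
Qu(t)=\int_0^\infty Q_su(t-s)\,ds,\qquad Nu=Du+Qu .
$$

If $U\ne1$, there is a least $t^*\le\operatorname{diam}\Omega/|1-U|$ such that $\Omega$ and $\Omega+sd_\theta$ are disjoint for all $s\ge t^*$ and all $\theta$. Then

$$u_{tt}+\Delta^2u+ku_t+f(u)+Nu=p_0\quad\text{in }\Omega\tag{2}$$

has finite delay $t^*$. The main theorem of Chueshov, Lasiecka and Webster, applied to this equation, is as follows.

**Theorem CLW** [7, Theorems 3.1 and 3.3]. *Let $U\ne1$ and $k\ge0$. Equation (2) generates a semigroup $S_t$ on $\mathbf H=Y\times L^2(-t^*,0;H_0^2)$. It has a compact global attractor $\mathbf A$ of finite fractal dimension, which is the union of the bounded complete trajectories. The projection of $\mathbf A$ to $Y$ is bounded in $H^4\times H^2$. This projection attracts $\vec u(t)$ for every solution of (1) whose flow data have compact support.*

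For $U<1$ and $k>0$, Lasiecka and Webster [9, 10] proved convergence to equilibria under additional hypotheses. The strongest result I know of is due to Balakrishna, Lasiecka and Webster [1]. It states that if $U<1$, $k>0$, $F_0\in H^4$, and the flow data have compact support, then the solution approaches the set of equilibria in $Y\times X_\rho$ for every $\rho$.

Convergence to equilibria for $k=0$ is posed as an open problem in [5, p. 694] and [7, §4.6]. Chueshov [3] found periodic solutions for an undamped plate at the end of a tube. On that basis [3] and [4] suggested that $k>0$ is necessary.

### New results

All three theorems hold for every $k\ge0$, including $k=0$.

**Theorem 1 (all finite-energy data).** *Let $U\ne1$. There is a set $\mathcal A$ of plate–flow states with the following properties for every $\rho>0$. It is compact in $Y\times X_\rho$, with fractal dimension at most $\dim_f\mathbf A$. Its plate component is bounded in $H^4\times H^2$. Every finite-energy solution satisfies*

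$$\operatorname{dist}_{Y\times X_\rho}\big((\vec u(t),\vec\phi(t)),\mathcal A\big)\to0\qquad(t\to\infty).$$

**Theorem 2 (subsonic stabilization without damping).** *Let $0\le U<1$.*

*(a) For every finite-energy solution there is $\vec\phi_+\in X$ such that*

$$\lim_{t\to\infty}\ \inf_{u_*\in\mathcal N}\Big(\|u(t)-u_*\|_2+\|u_t(t)\|+\|\vec\phi(t)-\vec\phi_{u_*}-W(t)\vec\phi_+\|_X\Big)=0 .$$

*In particular, the solution approaches the set of equilibria in $Y\times X_\rho$ for every $\rho$.*

*(b) Every complete trajectory in $\mathbf A$ approaches the set of equilibria as $t\to+\infty$ and as $t\to-\infty$.*

*(c) For $p_0$ in an open dense subset of $L^2(\Omega)$, the set $\mathcal N$ is finite and (a) holds with a single $u_*$. For such $p_0$ and compactly supported flow data, the convergence in $Y\times X_\rho$ is exponential. In particular, $\int_0^\infty\|u_t\|^2dt<\infty$ for these solutions.*

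**Theorem 3 (failure at Mach one).** *Let $U=1$. There are smooth, compactly supported initial data whose solution is global and satisfies $\sup_{t\ge0}\|\vec u(t)\|_Y=\infty$. Hence no bounded subset of $Y$ attracts all plate trajectories.*

The idea of deducing relaxation from finiteness of the radiated energy comes from Komech, Spohn and Kunze [8]. They treated a particle coupled to a wave field and assumed a Wiener condition. Here no such assumption is needed, because the source is planar and compactly supported (Lemma 5). Formula (16) below is a version of the Lax–Phillips translation representation [11].

### Standard facts about the nonlinearity

Besides Theorem CLW, we use the following facts from [5, §§1.4–1.5]. For (K3), see also [7, Proposition 4.7].

* **(K1)** The map $f:H_0^2\to L^2$ is the sum of a bounded linear map and a bounded cubic map. It is the gradient of $\frac14\|\Delta v(w)\|^2-\frac12\langle[w,F_0],w\rangle$, and $\langle f(w),w\rangle=\|\Delta v(w)\|^2-\langle[w,F_0],w\rangle$.
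* **(K2)** If $w_n\rightharpoonup w$ in $H_0^2$, then $v(w_n)\to v(w)$ in $H_0^2$ and $f(w_n)\rightharpoonup f(w)$ in $L^2$.
* **(K3)** For every $\delta>0$, $\ \|w\|_1^2\le\delta(\|\Delta w\|^2+\|\Delta v(w)\|^2)+C_\delta$ on $H_0^2$.

We use the energies

$$E=\tfrac12\|\vec u\|_Y^2+\tfrac14\|\Delta v(u)\|^2,\qquad \mathcal E=E-\tfrac12\langle[u,F_0],u\rangle-\langle p_0,u\rangle,\qquad E^*(t)=\sup_{s\le t}E(s).$$

## 2. Reduction for arbitrary data and arbitrary speed

Let $\mathcal U$ be the space of real functions $u\in L^2_{\rm loc}(\mathbb R;H_0^2)\cap H^1_{\rm loc}(\mathbb R;L^2)$ that vanish for all sufficiently negative $t$. It embeds in $C(\mathbb R;H_0^1)$. On each half-line $(-\infty,T]$, its elements are limits of functions in $C_c^\infty(\mathbb R\times\Omega)$ vanishing before a common time. Note that $\|Q_sw\|_{L^2(\mathbb R^2)}\le C\|w\|_2$.

For $u\in C_c^\infty(\mathbb R\times\Omega)$, the retarded solution of the flow problem is

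$$\Phi[u](t,x,z)=-\frac1{2\pi}\int_z^\infty\!\!\int_{-\pi}^{\pi}(Du)\big(t-s,\ x-s(U,0)-\sqrt{s^2-z^2}\,n_\theta\big)\,d\theta\,ds.\tag{3}$$

This is the classical retarded single-layer potential in a moving frame (compare [2] and [5, §6.6]). It is smooth up to the boundary and has compact support at each time.

**Lemma 1.** *The map $\Phi$ extends linearly to $\mathcal U$. For $u\in\mathcal U$, the function $\Phi[u]$ solves the flow problem, $\vec\Phi[u]\in C(\mathbb R;X)$, and $D\gamma\Phi[u]=-Nu$. If $u$ vanishes before time $t-T$, then*

$$\|\vec\Phi[u](t)\|_X^2\le C_T\int_{t-T}^t\|\vec u\|_Y^2\,ds.\tag{4}$$

*If $U\ne1$, then for every $\rho$ there is $T_\rho$ such that all $u\in\mathcal U$ satisfy*

$$\|\vec\Phi[u](t)\|_{X_\rho}^2\le C_\rho\int_{t-T_\rho}^t\|\vec u\|_Y^2\,ds.\tag{5}$$

*Proof.* First let $u$ be smooth. For smooth $w$ we have

$$\tfrac{d}{ds}\,w(t-s,x-sd_\theta)=-\big((D+n_\theta\cdot\nabla)w\big)(t-s,x-sd_\theta).$$

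Apply $D$ to (3) at $z=0$ and write $D^2=(D+n_\theta\cdot\nabla)(D-n_\theta\cdot\nabla)+(n_\theta\cdot\nabla)^2$. Since $\int n_\theta\,d\theta=0$, this gives $D\gamma\Phi[u]=-Du-Qu$.

Multiplying the flow equation by $D\Phi[u]$ now yields

$$\tfrac12\tfrac d{dt}\|\vec\Phi[u]\|_X^2=-\langle Du,D\gamma\Phi[u]\rangle=\langle Du,Du+Qu\rangle .$$

This implies (4), and the extension to $\mathcal U$ follows by density.

A point $y\in\Omega$ sampled in (3) satisfies $|(x-y-s(U,0),z)|=s$, so $|(x-y,z)|\ge|1-U|s$. Thus, for $U\neq1$, only a bounded range of $s$ contributes on a given half-ball. Applying (4) to a time cutoff of $u$ gives (5). ∎

For $U\ne1$, the same cutoff defines $\vec\Phi[u](t)\in X_\rho$ when $u$ does not vanish in the past, and (5) remains valid.

For $(\phi,\psi)\in X$, extended evenly in $z$, define

$$\mathsf a(\phi,\psi)=\hat\psi(\kappa)+i|\kappa|\hat\phi(\kappa),\qquad \kappa=(\xi,\zeta)\in\mathbb R^2\times\mathbb R,\qquad \lambda(\kappa)=|\kappa|-U\xi_1 .$$

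Since $\phi$ and $\psi$ are real, $\|\mathsf a\|_{L^2}^2=2(2\pi)^3\|(\phi,\psi)\|_X^2$. The even extension of a solution of the flow problem satisfies $D^2\phi-\Delta\phi=-2(Du)\,\delta(z)$. Therefore $\mathsf a=\mathsf a(\vec\phi(t))$ satisfies

$$\partial_t\mathsf a=i\lambda\mathsf a-2(\hat u_t+iU\xi_1\hat u)(t,\xi).\tag{6}$$

**Lemma 2.** *Let $\vec\phi^{\,0}(t)$ be a free wave in $X$, and put $g=D\gamma\phi^0|_\Omega$. Then $g=g_1+g_2$, where $g_1,g_2$ depend linearly on $\phi^0$, $\ g_2\in C^1(\mathbb R;H^{-2})$, and*

$$\|g_1\|_{L^2(\mathbb R;L^2)}+\sup_t\big(\|g_2\|_{-2}+\|\partial_tg_2\|_{-2}\big)\le C\|\vec\phi^{\,0}(0)\|_X .$$

*Moreover $\|g_2(t)\|_{-2}+\|\partial_tg_2(t)\|_{-2}\to0$ as $t\to\infty$.*

*If $U\ne1$, then $\vec\phi^{\,0}(t)\to0$ in each $X_\rho$. If in addition the data have compact support, then $\vec\phi^{\,0}(t)=0$ in $X_\rho$ for large $t$.*

*Proof.* Let $\mathsf a_0=\mathsf a(\vec\phi^{\,0}(0))$. For smooth, even, compactly supported data we have $g=\operatorname{Re}\Gamma|_\Omega$, where

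$$\hat\Gamma(t,\xi)=\frac1{2\pi}\int e^{it\lambda(\xi,\zeta)}\mathsf a_0(\xi,\zeta)\,d\zeta .$$

Let $\Gamma_1$ and $\Gamma_2$ be the contributions of $|\zeta|>|\xi|$ and $|\zeta|\le|\xi|$, and put $g_j=\operatorname{Re}\Gamma_j|_\Omega$.

In the first region substitute $r=|\kappa|$, for which $|d\zeta/dr|\le\sqrt2$. Plancherel's theorem in $t$ gives $\|\Gamma_1\|_{L^2(\mathbb R\times\mathbb R^2)}\le C\|\mathsf a_0\|_{L^2}$.

In the second region $|\lambda|\le C|\xi|$, so the Cauchy–Schwarz inequality gives

$$|\partial_t^j\hat\Gamma_2(t,\xi)|^2\le C|\xi|^{1+2j}\int|\mathsf a_0(\xi,\zeta)|^2d\zeta,\qquad j=0,1 .$$

This proves the estimate, and the decomposition extends to all data by density. For almost every $\xi$, the left side tends to $0$ as $t\to\infty$, by the Riemann–Lebesgue lemma in the variable $r$. Dominated convergence gives the continuity and decay of $g_2$ and $\partial_tg_2$ in $H^{-2}$.

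If the data are supported in a ball of radius $\rho_0$, Huygens' principle shows that $\phi^0$ vanishes on the half-ball of radius $\rho$ once $|1-U|t>\rho+\rho_0$. Local decay for general data follows by density and unitarity. ∎

Given plate data in $Y$, choose a *prehistory*. By this we mean a function $u$ on $t\le0$ that attains the data at $t=0$, has $\vec u\in C((-\infty,0];Y)$, and vanishes for sufficiently negative $t$. A time cutoff of a solution of $u_{tt}+\Delta^2u=0$ will do. Put

$$\vec\phi^{\,0}(t)=W(t)\big(\vec\phi(0)-\vec\Phi[u](0)\big),$$

and let $g=g_1+g_2$ be as in Lemma 2. If $\vec\phi(0)$ has compact support, so does $\vec\phi^{\,0}(0)$.

**Lemma 3.** *For every $U\ge0$ and all data in $Y\times X$, problem (1) has a unique global finite-energy solution. It is given by $\phi=\Phi[u]+\phi^0$, where*

$$u_{tt}+\Delta^2u+ku_t+f(u)+Nu=p_0+g_1+g_2\qquad(t>0).\tag{7}$$

*Moreover,*

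$$\tfrac d{dt}\big(\mathcal E-\langle g_2,u\rangle\big)=-k\|u_t\|^2+\langle g_1-Nu,u_t\rangle-\langle\partial_tg_2,u\rangle.\tag{8}$$

*Proof.* A function $\phi$ solves the flow problem exactly when $\phi-\Phi[u]$ is a free wave. So (1) is equivalent to (7), by Lemma 1.

Let $b\in C^1(\mathbb R;H_0^2)$ solve $\Delta^2b=g_2$. Equation (7) says that $(u-b,u_t)$ solves the linear undamped plate system in $Y$ with forcing

$$\big(-b_t,\ \ p_0+g_1-ku_t-f(u)-Nu\big).\tag{9}$$

By (K1), Duhamel's formula and the contraction principle give local existence and uniqueness. The energy identity of the linear system, together with (K1), gives (8).

On a bounded time interval we have $\|Nu(t)\|^2\le C_TE^*(t)$. Also $|\mathcal E-\langle g_2,u\rangle-E|\le\frac12E+C$ by (K3). So (8) and Gronwall's inequality give global existence. ∎

## 3. Proof of Theorem 1

Let $U\ne1$. We have $Q_0=\frac12\Delta$ and $\|\partial_sQ_sw\|_{-1}\le C\|w\|_2$, and $Q_sw=0$ on $\Omega$ for $s\ge t^*$. Hence $\partial_tQu=\frac12\Delta u+\int_0^{t^*}(\partial_sQ_s)u(t-s)\,ds$ on $\Omega$. This gives the "hidden compactness" estimate of [7] in the form

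$$\|Qu(t)\|+\|\partial_tQu(t)\|_{-1}\le C\,E^*(t)^{1/2}.\tag{10}$$

Let $\mathcal K$ be the set of solutions $w$ of (2) on $\mathbb R$ with $\vec w$ continuous and bounded in $Y$. These are the complete trajectories in $\mathbf A$.

**Lemma 4.** *For every finite-energy solution, $\vec u$ is bounded in $Y$. Every sequence $t_n\to\infty$ has a subsequence along which $\vec u(t_n+\cdot)\to\vec w$ in $Y$, locally uniformly in time, for some $w\in\mathcal K$. The same holds for $u\in\mathcal K$ and $t_n\to\pm\infty$.*

*Proof.* Adapting the functional of [7, §4.3], put

$$V=\mathcal E+\langle Qu-g_2,u\rangle+\tfrac12\langle u_t,u\rangle .$$

By (7) and (8),

$$
\begin{aligned}
V'={}&-(k+\tfrac12)\|u_t\|^2-\tfrac12\|\Delta u\|^2-\tfrac12\|\Delta v(u)\|^2\\
&+\langle g_1-U\partial_1u,u_t\rangle+\langle\partial_t(Qu-g_2),u\rangle+\tfrac12\big\langle[u,F_0]+p_0+g-Qu-(k+1)u_t,\ u\big\rangle .
\end{aligned}
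$$

The first line is at most $-E$. By (10) and Lemma 2, the second is at most $C(1+\|g_1\|+\|u\|_1)(E^*)^{1/2}$. So (K3) gives, for each $\delta>0$,

$$V'\le-E+\delta E^*+C_\delta(1+\|g_1\|^2),\qquad |V-E|\le\delta E^*+C_\delta .$$

Thus $V'+V\le2\delta E^*+C_\delta(1+\|g_1\|^2)$. Since $E^*$ is nondecreasing and $g_1\in L^2(\mathbb R;L^2)$, integration gives $E(t)\le3\delta E^*(t)+C$. Taking $\delta=1/6$ proves boundedness.

Let $y(t)=(\vec u(t),u(t+\cdot))\in\mathbf H$ and fix $T$. By (8) with $g=0$, the states $S_sy(t)$ with $t\ge0$ and $0\le s\le T$ form a bounded set. Compare (7) with (2), using Duhamel's formula with the forcing (9) and then Gronwall's inequality. This gives

$$\sup_{0\le s\le T}\|y(t+s)-S_sy(t)\|_{\mathbf H}\le C_T\big(\|g_1\|_{L^2(t,t+T;L^2)}+\|g_2\|_{C^1([t,t+T];H^{-2})}\big).\tag{11}$$

The same argument shows that $S_s$ is Lipschitz on bounded sets, uniformly for $s\le T$.

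The right side of (11) tends to $0$ as $t\to\infty$, by Lemma 2. Since $\mathbf A$ attracts the bounded set $\{y(t):t\ge 0\}$ and $T$ is arbitrary, $\operatorname{dist}(y(t),\mathbf A)\to0$.

Pass to a subsequence such that $y(t_n-j)\to y_j\in\mathbf A$ for every $j\in\mathbb N$. By (11), $y(t_n-j+s)\to S_sy_j$ locally uniformly in $s\ge0$. These limits fit together into a complete trajectory in $\mathbf A$. The same diagonal argument applies to $u\in\mathcal K$. ∎

Now define

$$\mathcal A=\{(\vec w(0),\vec\Phi[w](0)):w\in\mathcal K\}.$$

By (5) and the Lipschitz property of $S_s$, the point $(\vec w(0),\vec\Phi[w](0))\in Y\times X_\rho$ is a Lipschitz function of the state of $w$ at time $-T_\rho$. That state ranges over $\mathbf A$. Compactness, the dimension bound and the regularity of $\mathcal A$ therefore follow from Theorem CLW.

Along a subsequence as in Lemma 4, estimate (5) and Lemma 2 give

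$$\vec\phi(t_n)=\vec\Phi[u](t_n)+\vec\phi^{\,0}(t_n)\to\vec\Phi[w](0)\quad\text{in }X_\rho .$$

Every sequence $t_n\to\infty$ has such a subsequence, so the solution is attracted to $\mathcal A$. ∎

## 4. A plate that stops radiating stops moving

For $s\in\mathbb R$ and $\eta\in\mathbb R^2$ define

$$Ru(s,\eta)=\int_\Omega u(s-\eta\cdot x,\,x)\,dx .$$

If $u\in L^1(\mathbb R;L^2)$ has space-time Fourier transform $\tilde u(\tau,\xi)$, then

$$\int e^{-is\tau}Ru(s,\eta)\,ds=\tilde u(\tau,\tau\eta).\tag{12}$$

The next lemma does not use any equation for $u$.

**Lemma 5.** *Let $\vec u:\mathbb R\to Y$ be continuous and bounded. Suppose that*

$$\partial_s^2Ru\in L^2(\mathbb R\times B)\quad\text{for some disc $B$ centred at }0.\tag{13}$$

*Then every sequence with $|t_n|\to\infty$ has a subsequence along which $u(t_n+\cdot)$ converges in $L^2(\Omega)$, locally uniformly in time, to a time-independent function in $H_0^2$.*

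*Proof.* By the Arzelà–Ascoli theorem, a subsequence converges in this sense to some $w$ that is bounded in $H_0^2$. By (13), $\partial_s^2Rw=0$ on $\mathbb R\times B$. Hence, for $\chi\in C_c^\infty(\mathbb R)$ and $\eta\in B$,

$$\int_{\mathbb R}\int_\Omega\chi''(t+\eta\cdot x)\,w(t,x)\,dx\,dt=0 .$$

Apply $\partial_\eta^\alpha$ at $\eta=0$. The moment $m_\alpha(t)=\int_\Omega x^\alpha w(t,x)\,dx$ then satisfies $m_\alpha^{(|\alpha|+2)}=0$ in distributions. So $m_\alpha$ is a bounded polynomial, and hence a constant. Polynomials are dense in $L^2(\Omega)$, so $w$ is independent of $t$. ∎

## 5. Proof of Theorem 2

Throughout this section $0\le U<1$.

### 5.1. Stationary solutions

For time-independent $w\in H_0^2$ we have $\Phi[w]=\phi_w$. To see this, take a smooth $\chi(t)$ equal to $0$ for $t<-1$ and to $1$ for $t>0$. For $t>0$ the difference $\Phi[\chi w]-\phi_w$ is a free wave, so it tends to $0$ locally. On any half-ball it equals the time-independent function $\Phi[w]-\phi_w$ for large $t$, so that function vanishes.

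Consequently

$$N_0w:=U\partial_1w+\int_0^{t^*}Q_sw\,ds=-U\partial_1\gamma\phi_w\quad\text{on }\Omega .$$

The time-independent solutions of (2) are therefore exactly the elements of $\mathcal N$.

### 5.2. Energy and radiation

Put

$$\mathcal H(\phi,\psi)=\tfrac12\|(\phi,\psi)\|_X^2-U\int_{\mathbb R^3_+}\psi\,\partial_1\phi\ \ge\ \tfrac{1-U}2\|(\phi,\psi)\|_X^2 .$$

Let $u\in\mathcal U$, let $\phi^0$ be a free wave, and put $\phi=\Phi[u]+\phi^0$. Then

$$\tfrac d{dt}\big(\mathcal H(\vec\phi)+U\langle\partial_1u,\gamma\phi\rangle+\langle g_2,u\rangle\big)=\langle Nu-g_1,u_t\rangle+\langle\partial_tg_2,u\rangle.\tag{14}$$

Indeed, for smooth $u$ and $\phi^0$ the multiplier $\phi_t$ gives $\mathcal H'=-\langle Du,\gamma\phi_t\rangle$. Hence $(\mathcal H+U\langle\partial_1u,\gamma\phi\rangle)'=-\langle u_t,D\gamma\phi\rangle$, which is (14). The integrated form of (14) passes to the limit by Lemmas 1 and 2.

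Next we subtract the instantaneous static field. For $u\in\mathcal U$ set

$$\beta_u(t)=W(-t)\big(\vec\Phi[u](t)-\vec\phi_{u(t)}\big).$$

By (6), $\mathsf a(\vec\phi_w)=2U\xi_1\hat w/\lambda$. Using (6) again, and $\lambda+U\xi_1=|\kappa|$, we obtain

$$\mathsf a\big(\beta_u(b)-\beta_u(a)\big)=-\frac{2|\kappa|}{\lambda}\int_a^be^{-it\lambda}\,\hat u_t(t,\xi)\,dt.\tag{15}$$

For $\omega\in S^2$ put $\eta(\omega)=(\omega_1,\omega_2)/(1-U\omega_1)$. For an interval $I$ define

$$G_I(s,\omega)=\partial_sR(\mathbf 1_Iu_t)(s,\eta(\omega)),\qquad \|G\|_*^2=\frac1{4\pi^2}\int_{S^2}\int_{\mathbb R}\frac{|G(s,\omega)|^2}{(1-U\omega_1)^5}\,ds\,d\omega .$$

In (15) write $\kappa=\tau\omega/(1-U\omega_1)$ with $\tau>0$. Then $\lambda=\tau$, $\ \xi=\tau\eta(\omega)$, and $d\kappa=(1-U\omega_1)^{-3}\tau^2d\tau\,d\omega$. Since $u$ is real, (12) and Plancherel's theorem give

$$\|\beta_u(b)-\beta_u(a)\|_X=\|G_{[a,b]}\|_*,\qquad \|\beta_u(b)\|_X=\|G_{(-\infty,b]}\|_* .\tag{16}$$

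Let $L=\sup_{\omega\in S^2,\,x\in\Omega}|\eta(\omega)\cdot x|$. The restriction of $G_I$ to $s_1<s<s_2$ depends only on the restriction of $\mathbf 1_Iu_t$ to $(s_1-L,s_2+L)$.

Finally, $\eta$ maps a neighbourhood of the north pole diffeomorphically onto a neighbourhood of $0$. Hence $\|G_{\mathbb R}\|_*<\infty$ implies (13).

### 5.3. Proof of (a)

Adding (8) and (14) shows that $\mathcal E+\mathcal H(\vec\phi)+U\langle\partial_1u,\gamma\phi\rangle$ is nonincreasing. By Lemma 4, $\vec u$ is bounded, so $|\langle\partial_1u,\gamma\phi\rangle|\le C\|\vec\phi\|_X$. Hence $\vec\phi$ is bounded in $X$. The same is then true of $\vec\Phi[u]=\vec\phi-\vec\phi^{\,0}$ and of $\beta_u$.

Since $G_{\mathbb R}=G_{(-\infty,t]}$ for $s<t-L$, formula (16) gives

$$\|G_{\mathbb R}\|_*\le\sup_t\|\beta_u(t)\|_X<\infty .$$

By Lemma 5, every limit $w$ in Lemma 4 is time-independent, and so lies in $\mathcal N$. The convergence in Lemma 4 is strong. Therefore, as $t\to\infty$,

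$$\operatorname{dist}_Y\big(\vec u(t),\mathcal N\times\{0\}\big)\to0,\qquad \sup_{t\le s\le t+2L}\big(\|u(s)-u(t)\|_2+\|u_t(s)\|\big)\to0.\tag{17}$$

It remains to prove that $\beta_u(t)$ converges. The function $G_{\mathbb R}-G_{(-\infty,t]}=G_{[t,\infty)}$ equals $G_{[t,t+2L]}$ for $s<t+L$, and equals $G_{\mathbb R}$ for $s>t+L$. Thus

$$\|G_{\mathbb R}-G_{(-\infty,t]}\|_*\le\|G_{[t,t+2L]}\|_*+\|\mathbf 1_{s>t+L}\,G_{\mathbb R}\|_* .$$

The last term tends to $0$. For the other term, define $w\in\mathcal U$ by $w(s)=u(s)-u(t)$ for $s\ge t$ and $w(s)=0$ for $s<t$. By (16), (4) and (17),

$$\|G_{[t,t+2L]}\|_*=\|\beta_w(t+2L)\|_X\le C\sup_{[t,t+2L]}\|\vec w\|_Y\to0 .$$

So $G_{(-\infty,t]}$ converges in the norm $\|\cdot\|_*$. By (16), $\beta_u(t)$ converges in $X$ to some $\beta_\infty$. Since

$$\vec\phi(t)=\vec\phi_{u(t)}+W(t)\big(\beta_u(t)+\vec\phi^{\,0}(0)\big),$$

part (a) follows from (17), with $\vec\phi_+=\beta_\infty+\vec\phi^{\,0}(0)$. The local statement follows from Lemma 2. ∎

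### 5.4. Proof of (b)

**Lemma 6.** *Let $\vec u:\mathbb R\to Y$ be continuous and bounded, with $\sup_{T>0}\int_{-T}^T\langle Nu,u_t\rangle\,dt<\infty$. Then (13) holds.*

*Proof.* Let $u^T=\chi_Tu$, where $\chi_T=1$ on $[-T,T]$, $\chi_T$ is supported in $[-T-1,T+1]$, and $\chi_T'$ is bounded uniformly in $T$. On $\Omega$ we have $Nu^T=Nu$ for $-T+t^*\le t\le T$. Hence $\int_{\mathbb R}\langle Nu^T,u^T_t\rangle\,dt\le C$ uniformly in $T$.

By (14) with $\phi^0=0$, this integral equals $\mathcal H(\vec\Phi[u^T](T+1))$. So $\beta_{u^T}(T+1)$ is bounded in $X$. By (16), $\partial_s^2Ru^T$ is bounded in $L^2(\mathbb R\times B)$ for a fixed disc $B$. Let $T\to\infty$. ∎

If $u\in\mathcal K$, then $\langle Nu,u_t\rangle=-\mathcal E'-k\|u_t\|^2$, so Lemma 6 applies. By Lemmas 4 and 5, every sequence $t_n\to\pm\infty$ has a subsequence along which the translates of $u$ converge strongly to an element of $\mathcal N$. This proves (b). ∎

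### 5.5. Proof of (c)

Consider the map $\mathcal G(w)=\Delta^2w+f(w)+N_0w$ from $H^4\cap H_0^2$ to $L^2$. It is smooth and is a compact perturbation of an isomorphism, so it is Fredholm of index $0$. Testing with $w$ and using (K3) shows that preimages of bounded sets are bounded in $H^2$, and hence in $H^4$. So $\mathcal G$ is proper.

By the Sard–Smale theorem [12] and properness, the regular values of $\mathcal G$ form an open dense set, and each has a finite preimage. (This argument is standard; compare [5, §1.5].) Fix a regular value $p_0$. Then $\mathcal N$ is finite, so by (a) and continuity $u(t)$ converges to a single $u_*$.

Define the linearized operator and its Fourier transform in time:

$$
\begin{aligned}
\mathcal L&=\partial_t^2+\Delta^2+k\partial_t+f'(u_*)+N,\\
\mathcal L_\tau&=\Delta^2-\tau^2+i(k+1)\tau+U\partial_1+f'(u_*)+\hat Q(\tau),\qquad \hat Q(\tau)=\int_0^{t^*}e^{-i\tau s}Q_s\,ds .
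\end{aligned}
$$

By (K1), $f'(u_*):H_0^2\to L^2$ is bounded and symmetric. We claim that, for complex $w\in H_0^2$ with $\mathcal L_\tau w\in L^2$,

$$\|w\|_2+|\tau|\,\|w\|\le C\|\mathcal L_\tau w\|\qquad\text{for all }\tau\in\mathbb R.\tag{18}$$

*Large $|\tau|$.* Put $F=\mathcal L_\tau w$ and $M=|\tau|\|w\|+\|F\|$. The real part of $\langle F,w\rangle$ gives $\|w\|_2\le CM$. Interpolation then gives $\|w\|_1\le C|\tau|^{-1/2}M$. Integration by parts in $s$ gives $\|\hat Q(\tau)w\|_{-1}\le C|\tau|^{-1}\|w\|_2$. The imaginary part of $\langle F,w\rangle$, multiplied by $\tau$, therefore yields

$$\tau^2\|w\|^2\le M\|F\|+CM\|w\|_1\le M\|F\|+C|\tau|^{-1/2}M^2 .$$

Hence $M\le C\|F\|$ for large $|\tau|$.

*Bounded $\tau$.* By elliptic regularity and compactness, it suffices to show that each $\mathcal L_\tau$ is injective. For $\tau=0$ this holds because $p_0$ is a regular value.

Suppose that $\tau\ne0$ and $\mathcal L_\tau w=0$. Then $h=\operatorname{Re}(e^{i\tau t}w)$ solves $\mathcal Lh=0$, so

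$$\langle Nh,h_t\rangle=-k\|h_t\|^2-\tfrac12\tfrac d{dt}\big(\|\vec h\|_Y^2+\langle f'(u_*)h,h\rangle\big).$$

Lemmas 6 and 5, with $t_n=2\pi n/|\tau|$, show that $h$ is independent of time. Hence $w=0$, and (18) is proved.

*Exponential decay.* Suppose the flow data have compact support, so that $g=0$ for large $t$. Then $w=u-u_*$ satisfies $\|\mathcal Lw\|\le C\|w\|_2^2$ for large $t$, and $q(t):=\|\vec w(t)\|_Y^2\to0$.

Let $\chi$ be a cutoff equal to $1$ on $[a,b]$ and supported in $[a-1,b+1]$, with derivatives bounded independently of $a$ and $b$. By (18) and Plancherel's theorem,

$$\int\big(\|\chi w\|_2^2+\|(\chi w)_t\|^2\big)dt\le C\int\big(\|\chi\mathcal Lw\|^2+\|\mathcal L(\chi w)-\chi\mathcal Lw\|^2\big)dt .$$

For large $a$, the first term on the right is absorbed by the left side. The commutator equals

$$\chi''w+2\chi'w_t+(k+1)\chi'w+\int_0^{t^*}\big(\chi(t-s)-\chi(t)\big)Q_sw(t-s)\,ds .$$

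It involves $\vec w$ only within distance $\ell=t^*+1$ of $a$ or $b$. Thus

$$\int_a^bq\le C\int_{a-\ell}^{a+\ell}q+C\int_{b-\ell}^{b+\ell}q .$$

Let $b\to\infty$. Then $J(a)=\int_a^\infty q$ is finite, and $J(a+\ell)\le C\big(J(a-\ell)-J(a+\ell)\big)$. So $J$ decays exponentially.

The Lipschitz property of $S_s$ gives $q(t)\le C\big(q(r)+\int_{r-t^*}^rq\big)$ for $t-1\le r\le t$. Integrating in $r$ gives $q(t)\le CJ(t-\ell)$. Exponential convergence of the flow in $X_\rho$ follows from (5), §5.1 and Lemma 2. ∎

## 6. Proof of Theorem 3

Let $U=1$. Given a smooth prehistory, take the flow data $\vec\phi(0)=\vec\Phi[u](0)$. These data are smooth and compactly supported, and $g=0$. Put

$$\mathcal W(t)=\int_{-\infty}^t\langle Nu,u_t\rangle\,ds,\qquad E_0=\mathcal E(0)+\mathcal W(0).$$

By Lemma 3 the solution is global, and

$$\mathcal E(t)+\mathcal W(t)\le E_0\qquad(t\ge0).\tag{19}$$

We show that $E_0$ can be arbitrarily negative, whereas $E_0$ has a fixed lower bound over all solutions with bounded $\vec u$.

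### Step 1. The memory has a tail of order $1/s$

Put $Pw(x_1)=\int w(x_1,x_2)\,dx_2$. Define a symmetric operator $\Lambda:H_0^2\to H^{-2}$ by

$$\langle\Lambda w,\varphi\rangle=\frac1{2\pi}\int(Pw)'(P\varphi)'\,dx_1 .$$

Integration by parts gives $\|\Lambda w\|_{-2}\le C\|w\|$. We claim that

$$\big|\langle Q_sw+s^{-1}\Lambda w,\varphi\rangle\big|\le Cs^{-2}\|w\|_2\|\varphi\|_1\qquad(s\ge1).\tag{20}$$

Let $\ell=\operatorname{diam}\Omega$. It suffices to treat $s\ge\max(1,\ell)$. Since $|d_\theta|=2|\sin(\theta/2)|$, only the range $|\theta|\le2\ell/s$ contributes to

$$\langle Q_sw,\varphi\rangle=\frac1{2\pi}\int\big\langle(n_\theta\cdot\nabla)^2w,\ \varphi(\cdot+sd_\theta)\big\rangle\,d\theta .$$

In this range $n_\theta=(-1,0)+O(1/s)$ and $sd_\theta=(0,s\theta)+O(1/s)$. Up to the error allowed in (20), the integral is therefore

$$\frac1{2\pi s}\int_{|y|\le2\ell}\big\langle\partial_1^2w,\ \varphi(\cdot+(0,y))\big\rangle\,dy=-s^{-1}\langle\Lambda w,\varphi\rangle .$$

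### Step 2. $E_0$ can be arbitrarily negative

Choose a nonzero $w\ge0$ in $C_c^\infty(\Omega)$, so that $\langle\Lambda w,w\rangle>0$. Let $\vartheta$ be smooth, with $\vartheta(t)=0$ for $t\le-1$ and $\vartheta(t)=1$ for $t\ge0$. For $T>2$ take the prehistory

$$u(t)=\big(\vartheta(t+T)+\vartheta(t)\big)w .$$

Then $\vec u(0)=(2w,0)$. Neither $\mathcal E(0)$ nor the contribution of $[-T-1,-T]$ to $\mathcal W(0)$ depends on $T$. The interval $[-T,-1]$ contributes nothing. For $-1\le t\le0$, estimate (20) gives $\langle Nu(t),w\rangle=-\langle\Lambda w,w\rangle\log T+O(1)$. Hence

$$E_0=-\langle\Lambda w,w\rangle\log T+O(1)\to-\infty\qquad(T\to\infty).$$

**From now on fix $T$ and assume that $\vec u$ is bounded in $Y$.** We will prove that $E_0\ge-C_*-1$, where $C_*$ depends only on $\Omega$, $F_0$ and $p_0$.

### Step 3. An averaged energy inequality

For $0<\varepsilon<1$ put

$$\mathsf M_\varepsilon F=2\varepsilon\int_{\mathbb R}e^{-2\varepsilon t}F(t)\,dt,\qquad u^\varepsilon=e^{-\varepsilon t}u .$$

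All functions averaged below vanish in the far past and grow at most polynomially. The times $t<0$ contribute $O(\varepsilon)$. Integration by parts gives

$$\mathsf M_\varepsilon\mathcal W=\int e^{-2\varepsilon t}\langle Nu,u_t\rangle\,dt=\tfrac12\mathsf M_\varepsilon\langle Nu,u\rangle+J_\varepsilon,\qquad J_\varepsilon=\int\langle e^{-\varepsilon t}Nu,\partial_tu^\varepsilon\rangle\,dt .$$

Testing (7) with $u$ gives, for $t>0$,

$$\mathcal E+\tfrac12\langle Nu,u\rangle=\|u_t\|^2-\tfrac14\|\Delta v(u)\|^2-\tfrac12\langle p_0,u\rangle-\tfrac12\tfrac d{dt}\big(\langle u_t,u\rangle+\tfrac k2\|u\|^2\big).$$

The last term is the derivative of a bounded function, so its mean is $O(\varepsilon)$. Averaging (19) therefore yields

$$J_\varepsilon\le E_0+\mathsf M_\varepsilon\big(\tfrac14\|\Delta v(u)\|^2+\tfrac12\langle p_0,u\rangle\big)+O(\varepsilon).\tag{21}$$

### Step 4. A lower bound for $J_\varepsilon$

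Put $\nu=\tau+\xi_1$, $\ \sigma=\varepsilon+i\nu$, and $\mu=\sqrt{\sigma^2+|\xi|^2}$, with $\alpha=\operatorname{Re}\mu>0$. By the definition of $N$, the space-time Fourier transform of $e^{-\varepsilon t}Nu$ is $\mathsf N\,\widetilde{u^\varepsilon}$, where

$$\mathsf N=\sigma-\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(n_\theta\cdot\xi)^2}{\sigma+in_\theta\cdot\xi}\,d\theta=\frac{\sigma^2}{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{\sigma+in_\theta\cdot\xi}=\frac{\sigma^2}{\mu}.$$

Since $\operatorname{Im}\mu=\varepsilon\nu/\alpha$, we obtain

$$J_\varepsilon=\frac1{(2\pi)^3}\iint\tau\operatorname{Im}\mathsf N\,|\widetilde{u^\varepsilon}|^2\,d\xi\,d\tau,\qquad \tau\operatorname{Im}\mathsf N=\varepsilon\,\tau\nu\,\frac{2\alpha^2+\nu^2-\varepsilon^2}{\alpha|\mu|^2}.$$

The real part of $\mu^2$ gives $\alpha^2-\varepsilon^2\nu^2/\alpha^2=\varepsilon^2-\nu^2+|\xi|^2$. The left side is increasing in $\alpha$, so $\alpha\ge\varepsilon$. Thus $\tau\operatorname{Im}\mathsf N$ has the sign of $\tau\nu$.

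*The negative part.* Suppose $b=-\tau\nu>0$. Then $\xi_1^2=\nu^2+\tau^2+2b$, and so $\alpha^2\ge\xi_2^2+2b$. It follows that

$$|\tau\operatorname{Im}\mathsf N|\le\varepsilon b\Big(\frac2\alpha+\frac{\nu^2}{\alpha^3}\Big)\le\varepsilon\Big(|\xi_1|+\xi_1^2\,\frac b{(\xi_2^2+2b)^{3/2}}\Big).$$

Here $b$ is independent of $\xi_2$, and $\int b(\xi_2^2+2b)^{-3/2}d\xi_2=1$. Because $\Omega$ is bounded, $\sup_{\xi_2}|\widetilde{u^\varepsilon}|^2\le C\int|\widetilde{u^\varepsilon}|^2d\xi_2$. So this region contributes at least $-C_1\mathsf M_\varepsilon\|u\|_1^2$ to $J_\varepsilon$, with $C_1$ depending only on $\Omega$.

*A positive part.* Suppose $|\xi|<|\tau|/4$. Then $\tau\nu\ge\frac34\tau^2$ and $|\xi|\le|\sigma|/3$. From $\mathsf N=\sigma(1+|\xi|^2/\sigma^2)^{-1/2}$ we get $|\mathsf N-\sigma|\le|\xi|^2/|\sigma|\le|\tau|/12$. Hence $\tau\operatorname{Im}\mathsf N\ge\frac23\tau^2$.

Substitute $\xi=\tau\eta$ and use (12). This region then contributes at least $c\|\partial_s^2Ru^\varepsilon\|^2_{L^2(\mathbb R\times B)}$, where $B=\{|\eta|<1/4\}$ and $c>0$ is an absolute constant.

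Define

$$\Psi(w)=\tfrac14\|\Delta v(w)\|^2+\tfrac12\langle p_0,w\rangle+C_1\|w\|_1^2 .$$

By (K2), $\Psi$ is weakly sequentially continuous on $H_0^2$. Inequality (21) becomes

$$c\,\|\partial_s^2Ru^\varepsilon\|_{L^2(\mathbb R\times B)}^2\le E_0+\mathsf M_\varepsilon\Psi(u)+O(\varepsilon).\tag{22}$$

Letting $\varepsilon\to0$ gives (13). By Lemma 5, every sequence $t_n\to\infty$ has a subsequence along which $u(t_n+t)$ converges to a time-independent function $u_*$. The convergence is locally uniform in $L^2$, and weak in $H_0^2$ for each $t$. We call such a $u_*$ a *limit state*.

### Step 5. The mean of $\|\Lambda u\|_{-2}^2$ tends to zero

Put $m(t)=\int_{t-1}^t\Lambda u\,ds$. By Step 4, both $m'(t)$ and $m(t)-\Lambda u(t)$ tend to $0$ in $H^{-2}$ as $t\to\infty$.

Integrating (7) in time shows that $\int_{t-1}^tQu\,ds$ is bounded in $H^{-2}$. By (20), $K*m$ is then bounded in $H^{-2}$, where $K(s)=s^{-1}\mathbf 1_{s>1}$.

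The Laplace transform of $K$ is the exponential integral. It satisfies $\check K(p)=-\log p+O(1)$ as $p\to0$ with $\operatorname{Re}p>0$. So for each $\delta>0$ there is $C_\delta$ such that $1\le\delta|\check K(p)|^2+C_\delta|p|^2$ whenever $\operatorname{Re}p>0$. Plancherel's theorem on the line $\operatorname{Re}p=\varepsilon$ gives

$$\mathsf M_\varepsilon\|m\|_{-2}^2\le\delta\,\mathsf M_\varepsilon\|K*m\|_{-2}^2+C_\delta\,\mathsf M_\varepsilon\|m'\|_{-2}^2 .$$

Let $\varepsilon\to0$ and then $\delta\to0$. We conclude that

$$\mathsf M_\varepsilon\|\Lambda u\|_{-2}^2\to0.\tag{23}$$

### Step 6. Limit states with $\Lambda u_*=0$ obey a fixed bound

Let $u_*$ be such a limit state, attained along $t_n$. By (20) and the symmetry of $\Lambda$,

$$|\langle Q_sw,u_*\rangle|\le C(1+s)^{-2}\|w\|_2\|u_*\|_1\qquad(s\ge0,\ w\in H_0^2).$$

Test (7) with $\chi(t-t_n)u_*$, where $\chi\in C_c^\infty(\mathbb R)$ and $\int\chi=1$. Let $n\to\infty$, using (K2) and dominated convergence. The terms containing time derivatives disappear, and $\langle\partial_1u_*,u_*\rangle=0$. We obtain

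$$
\begin{aligned}
\|\Delta u_*\|^2+\|\Delta v(u_*)\|^2&=\langle[u_*,F_0]+p_0,u_*\rangle-\int_0^\infty\langle Q_su_*,u_*\rangle\,ds\\
&\le C(1+\|u_*\|_2)\|u_*\|_1 .
\end{aligned}
$$

The constant $C$ depends only on $\Omega$, $F_0$ and $p_0$. By (K3), $\Psi(u_*)\le C_*$, with $C_*$ depending only on the same data.

### Step 7. Conclusion

There are $\delta>0$ and $t_0$ such that $\Psi(u(t))\le C_*+1$ whenever $t>t_0$ and $\|\Lambda u(t)\|_{-2}^2<\delta$. Otherwise there would be a limit state with $\Lambda u_*=0$ and $\Psi(u_*)\ge C_*+1$, contrary to Step 6.

Since $\Psi(u(t))$ is bounded, it follows that

$$\Psi(u(t))\le C_*+1+C\delta^{-1}\|\Lambda u(t)\|_{-2}^2\qquad(t>t_0).$$

By (23), $\limsup_{\varepsilon\to0}\mathsf M_\varepsilon\Psi(u)\le C_*+1$. Then (22) gives $E_0\ge-C_*-1$.

By Step 2, this inequality fails for all sufficiently large $T$. For each such $T$, the plate trajectory is therefore unbounded in $Y$. ∎

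## References

1. A. Balakrishna, I. Lasiecka, J. T. Webster, *Elastic stabilization of an intrinsically unstable hyperbolic flow–structure interaction on the 3D half-space*, Math. Models Methods Appl. Sci. 33 (2023), 505–545; arXiv:2112.12208.
2. L. Boutet de Monvel, I. Chueshov, *Oscillations of von Karman's plate in a potential flow of gas*, Izv. Math. 63 (1999), 219–244.
3. I. Chueshov, *Remark on an elastic plate interacting with a gas in a semi-infinite tube: periodic solutions*, arXiv:1601.04644.
4. I. Chueshov, E. H. Dowell, I. Lasiecka, J. T. Webster, *Nonlinear elastic plate in a flow of gas: recent results and conjectures*, Appl. Math. Optim. 73 (2016), 475–500; arXiv:1509.00808.
5. I. Chueshov, I. Lasiecka, *Von Karman Evolution Equations*, Springer, 2010.
6. I. Chueshov, I. Lasiecka, J. T. Webster, *Evolution semigroups in supersonic flow-plate interactions*, J. Differential Equations 254 (2013), 1741–1773.
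7. I. Chueshov, I. Lasiecka, J. T. Webster, *Attractors for delayed, non-rotational von Karman plates with applications to flow-structure interactions without any damping*, Comm. Partial Differential Equations 39 (2014), 1965–1997. Numbering follows arXiv:1208.5245.
8. A. Komech, H. Spohn, M. Kunze, *Long-time asymptotics for a classical particle interacting with a scalar wave field*, Comm. Partial Differential Equations 22 (1997), 307–335.
9. I. Lasiecka, J. T. Webster, *Eliminating flutter for clamped von Karman plates immersed in subsonic flows*, Commun. Pure Appl. Anal. 13 (2014); arXiv:1409.3308.
10. I. Lasiecka, J. T. Webster, *Feedback stabilization of a fluttering panel in an inviscid subsonic potential flow*, SIAM J. Math. Anal. 48 (2016); arXiv:1506.05704.
11. P. D. Lax, R. S. Phillips, *Scattering Theory*, Academic Press, 1967.
12. S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965), 861–866.
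13. J. T. Webster, *Weak and strong solutions of a nonlinear subsonic flow-structure interaction: semigroup approach*, Nonlinear Anal. 74 (2011), 3123–3136.
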